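\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathbb O}
\newcommand{\XX}{\mathbb X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFKr}{\widehat{\mathrm{HFK}}{}^{\rho}}
\newcommand{\wt}{\widetilde}
\newcommand{\st}{\mathord{\star}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{Int}

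\title{The Half-Conway Polynomial as a Signature of Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a strongly negative amphichiral symmetry of a knot gives rise to a unimodular symmetric bilinear form on the free part of its knot Floer homology, and that the graded signature of this form is the half-Conway polynomial. The positive and negative parts of the form make up a $\Z/2$-graded equivariant knot Floer homology, computed by an explicit complex, whose graded Euler characteristic is the half-Conway polynomial. This answers a question of Boyle and Chen. We deduce lower bounds on the ordinary knot Floer homology of such a knot $K$. For instance, the part on which the Maslov and Alexander gradings agree has rank at least $\sqrt{\det K}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}

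A \emph{strongly negative amphichiral knot} is an oriented knot $K\subset S^3$ together with a smooth involution $\rho$ of the pair $(S^3,K)$ whose fixed set consists of two points of $K$. Such an involution reverses the orientations of both $S^3$ and $K$. Every negative amphichiral hyperbolic knot admits one~\cite{Ka79}.

Hartley and Kawauchi~\cite{HK79} discovered that this symmetry forces the Conway polynomial to factor:
\begin{equation}\label{e:HK}
\nabla_K(z)=\nabla_{(K,\rho)}(z)\,\nabla_{(K,\rho)}(-z).
\end{equation}
The factor comes from the Alexander polynomial of the non-orientable quotient of the knot exterior. Boyle and Chen~\cite{BC24} normalized it and named it the \emph{half-Conway polynomial}. They proved that it satisfies a skein relation, that it takes every value in $1+z\Z[z]$, and that it distinguishes arbitrarily many symmetries of a single knot. Recently Costa and Quach Hongler~\cite{CQ26} expressed it through ordinary Conway polynomials when a symmetric diagram splits into two four-ended tangles exchanged by $\rho$.

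The Conway polynomial is categorified by knot Floer homology~\cite{OS04,Ra03}, and Boyle and Chen ask in~\cite[\S1.2]{BC24}:
\begin{quote}
\emph{Is there an equivariant version of knot Floer homology categorifying the half-Conway polynomial?}
\end{quote}

Two kinds of equivariant theory are available for involutions which preserve the orientation of $S^3$. One can let the involution act on the knot Floer complex~\cite{DMS23,Fr26}, or one can build a new complex on the invariant generators, as in real Heegaard Floer theory~\cite{GM25,Xi26}. Neither construction carries over to $\rho$. It does not act on the complex, because it reverses the direction of the differential. Moreover, the invariant generators in a given Alexander grading all have the same Maslov grading (Lemma~\ref{l:gradings}), so there is no room for a Floer differential between them.

What $\rho$ does provide is an isomorphism between the complex and its dual, that is, a bilinear form. We show that the half-Conway polynomial is the signature of this form.

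\subsection*{Main results}

We write $\HFK_d(K,s)$ for the integral knot Floer homology of $K$ in Maslov grading $d$ and Alexander grading $s$. Our construction starts from a \emph{symmetric grid diagram}, which is a toroidal grid diagram whose two sets of markings are exchanged by a glide reflection. Every strongly negative amphichiral knot has one (Proposition~\ref{p:existence}).

\begin{thm}\label{t:main}
A symmetric grid diagram of $(K,\rho)$ determines a bigraded lattice
\[
H=\bigoplus_{d,s}H_d(s),\qquad H_d(s)\cong\HFK_d(K,s)/\Tors,
\]
and a unimodular symmetric bilinear form $b$ on $H$, induced by $\rho$, with the following properties.
\begin{enumerate}
\item[(a)] The summands $H_d(s)$ and $H_{d'}(s')$ are orthogonal unless $s=s'$ and $d+d'=2s$.
\item[(b)] Setting $H(s)=\bigoplus_dH_d(s)$, we have
\[
\sum_{s\in\Z}\sign\bigl(b|_{H(s)}\bigr)\,\tau^s=\nabla_{(K,\rho)}(\tau-\tau^{-1}).
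\]
\end{enumerate}
Up to bigraded isometry, $(H\otimes\R,b)$ depends only on $(K,\rho)$.
\end{thm}

Let $\HFKr_0(K,s)$ be a maximal positive definite subspace of $H(s)\otimes\R$, and let $\HFKr_1(K,s)$ be its orthogonal complement. We call the subscript, which lies in $\Z/2$, the \emph{parity}. For $i\in\Z/2$, let $V_i$ be the real vector space with one generator of parity $0$ in Alexander grading $0$ and one generator of parity $i$ in Alexander grading $-1$.

\begin{thm}\label{t:categorification}
The $(\Z/2\times\Z)$-graded vector space $\HFKr(K)$ is, up to isomorphism, an invariant of $(K,\rho)$, and
\[
\sum_{i\in\Z/2,\ s\in\Z}(-1)^i\dim\HFKr_i(K,s)\,\tau^s=\nabla_{(K,\rho)}(\tau-\tau^{-1}).
\]
Forgetting the parity gives $\HFK(K)\otimes\R$ with its Alexander grading. A symmetric grid diagram of size $2m$ determines a two-term complex, defined in~\eqref{e:sigcomplex} by counting rectangles, whose homology is
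\[
\HFKr(K)\otimes V_0^{\otimes(m-1)}\otimes V_1^{\otimes m}.
\]
\end{thm}

The existence of $b$ constrains the ordinary knot Floer homology along the diagonal $d=s$. The symmetry of $\HFK$ under mirroring shows only that the total rank of this diagonal is odd. We obtain the following.

\begin{cor}\label{c:ranks}
Let $(K,\rho)$ be a strongly negative amphichiral knot, and write $\nabla_{(K,\rho)}(\tau-\tau^{-1})=\sum_sf_s\tau^s$. Then
\[
\rk\HFK_s(K,s)\geq|f_s|\qquad\text{for every }s.
\]
In particular,
\[
\sum_s\rk\HFK_s(K,s)\ \geq\ \max_{|t|=1}\sqrt{|\Delta_K(t)|}\ \geq\ \sqrt{\det K},
\]
and if $a\,t^k$ is the leading term of the symmetrized Alexander polynomial $\Delta_K(t)$, then $\HFK_k(K,k)$ has rank at least $\sqrt{|a|}$.
\end{cor}

\begin{rem}
The homological grading in Theorem~\ref{t:categorification} takes values in $\Z/2$, and we do not lift it to $\Z$. Invariance is deduced from the signature formula: the isomorphism class of $\HFKr(K)$ is determined by the half-Conway polynomial together with the ranks of $\HFK(K)$. The integral lattice $(H,b)$ may carry more information, but we do not prove that its isometry class over $\Z$ is independent of the diagram.
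\end{rem}

To prove Theorem~\ref{t:main}, we lift $\rho$ to a self-duality of the integral grid complex and compute the signature in two ways. On the chain level only the symmetric grid states contribute, and their signed count is a determinant which presents the relative homology of an infinite cyclic cover. On the level of homology, the extra markings of the grid give an action of a Clifford algebra, which splits off $\HFK(K)$ as a tensor factor compatibly with the form.

Several ingredients are known. Computing a signature on the chain level is a standard device for algebraic Poincar\'e complexes~\cite{Ran80}, and our two-term complex is a finite-dimensional version of the signature operator~\cite{AS68}. We use the description of the signs in grid homology due to Gallais~\cite{Ga08}. Operators attached to basepoints, and their Clifford relations, appear in~\cite{BLS17,Ze17}. The determinant computation adapts to a non-orientable quotient the usual identification of the Euler characteristic of a Heegaard Floer complex~\cite{MOST07,FJR11}.

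\subsection*{Structure of the paper}

Section~\ref{s:grids} recalls the half-Conway polynomial and introduces symmetric grid diagrams. In Section~\ref{s:duality} we construct the form on the grid complex and compute its values on symmetric states. In Section~\ref{s:homology} we pass to homology and define the lattice $H$. Section~\ref{s:statesum} evaluates the sum over symmetric states and proves Theorems~\ref{t:main} and~\ref{t:categorification} and Corollary~\ref{c:ranks}. Appendix~\ref{a:example} works out the figure-eight knot.

\section{Symmetric Grid Diagrams}\label{s:grids}

In this section we fix our conventions and show that the symmetry can be seen on a grid diagram.

Let $E$ be the complement of an invariant open tubular neighborhood of $K$. The involution acts freely on $E$, and $H_1(E/\rho)\cong\Z$ by~\cite[Lemma~1]{HK79}. Hence the infinite cyclic cover $\wt E$ of $E$ is also the infinite cyclic cover of $E/\rho$. Let $t$ be the deck transformation which carries the initial point of a lifted positive meridian of $K$ to its final point. The deck group of $\wt E\to E/\rho$ has a generator $\tau$ with $\tau^2=t$, and $\tau$ is a lift of $\rho$.

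Set $\Lambda=\Z[\tau^{\pm1}]$, and write $\doteq$ for equality up to a unit of $\Lambda$. The \emph{half-Alexander polynomial} $\Delta_{(K,\rho)}(\tau)$ is the order of the $\Lambda$-module $H_1(\wt E)$. The \emph{half-Conway polynomial}~\cite[\S4]{BC24} is the unique element of $\Z[z]$ such that
\[
\nabla_{(K,\rho)}(\tau-\tau^{-1})\doteq\Delta_{(K,\rho)}(\tau)\qquad\text{and}\qquad\nabla_{(K,\rho)}(0)=1.
\]
The opposite convention for $t$ replaces $z$ by $-z$. It is accommodated by omitting the factor $(-1)^A$ in~\eqref{e:defb} and in the definition of the complex~\eqref{e:sigcomplex}.

All smooth involutions of $S^3$ with two fixed points are conjugate; see~\cite[\S2]{BC24}. Since each of them reverses orientation, the conjugating map can be taken to preserve it. We may therefore work with the model
\[
S^3=\{(u,v)\in\mathbb C^2:|u|^2+|v|^2=1\},\qquad\rho(u,v)=(-u,\bar v).
\]
The solid tori $U_\alpha=\{|u|\leq|v|\}$ and $U_\beta=\{|u|\geq|v|\}$ are invariant, and both fixed points lie on the core of $U_\alpha$. Given an even integer $n=2m\geq2$, we put coordinates $(x,y)\in(\R/n\Z)^2$ on their common boundary $\T$ by setting $\arg u=2\pi x/n$ and $\arg v=2\pi(y-\frac12)/n$. Then $\rho$ acts on $\T$ as the glide reflection
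\[
\rho(x,y)=(x+m,\,1-y).
\]
We orient $S^3$ so that $(\partial_x,\partial_y)$ is the boundary orientation of $U_\alpha$. Horizontal circles bound the meridian discs $\{\arg v=\text{const}\}$ of $U_\alpha$, and vertical circles bound the meridian discs $\{\arg u=\text{const}\}$ of $U_\beta$.

The circles $\alpha_j=\{y=j\}$ and $\beta_i=\{x=i\}$, for $i,j\in\Z/n$, divide $\T$ into squares. A \emph{grid diagram} of size $n$ consists of two disjoint sets $\OO$ and $\XX$ of centers of squares, called \emph{markings}, each having one element in every row and every column. We join the $O$ of each row to its $X$ by two radii of a meridian disc of $U_\alpha$, and the $X$ of each column to its $O$ by two radii of a meridian disc of $U_\beta$. We consider only diagrams for which the resulting oriented link is a knot. It crosses $\T$ positively at $\XX$ and negatively at $\OO$.

\begin{defn}
A grid diagram of size $2m$ is \emph{symmetric} if $\rho(\OO)=\XX$.
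\end{defn}

The knot of a symmetric grid diagram is invariant under $\rho$. Exactly two rows are invariant, and in each of them the knot runs along a diameter through a fixed point. No column is invariant.

\begin{prop}\label{p:existence}
Every strongly negative amphichiral knot is represented by a symmetric grid diagram.
\end{prop}

\begin{proof}
We carry out the usual construction of a grid diagram~\cite[\S3.1]{OSS15} on a Klein bottle. Near a fixed point, $\rho$ is $-\mathrm{id}$ in suitable coordinates. So after an equivariant isotopy $K$ agrees there with a diameter of the meridian disc through that point. Elsewhere $\rho$ acts freely, and by general position in the quotient we may assume that $K$ meets the cores of $U_\alpha$ and $U_\beta$ only at the fixed points.

The complement of the two cores is $\T\times(0,1)$, where the second coordinate increases towards the core of $U_\beta$. Its quotient is $(\T/\rho)\times(0,1)$. The image of $K$ in it is a single arc whose two ends run straight down. A generic projection gives a diagram of this arc on the Klein bottle $\T/\rho$, with one endpoint on the image of each invariant horizontal circle.

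The horizontal and vertical directions are well defined on $\T/\rho$. Rotate each crossing so that the overstrand is vertical and the understrand is horizontal. Replace the rest of the diagram by a fine staircase which starts and ends with a vertical segment, and lift the result to $\T$. After a small equivariant perturbation, the vertical segments lie on distinct vertical circles, and the horizontal segments lie on distinct non-invariant horizontal circles.

Now push the vertical segments up to the core of $U_\beta$ and the horizontal ones down to the core of $U_\alpha$, inside their meridian discs. This is an equivariant isotopy, because vertical segments always pass over horizontal ones. The vertical circles which are used come in pairs exchanged by $\rho$, and an equivariant reparametrization of the two coordinates makes the rows and columns equally spaced. We obtain a grid diagram. Since $\rho$ preserves each solid torus and reverses $K$, it exchanges $\OO$ and $\XX$.
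\end{proof}

From now on we fix a symmetric grid diagram of $(K,\rho)$ of size $n=2m$.

\section{The Bilinear Form on the Grid Complex}\label{s:duality}

In this section we recall the integral grid complex~\cite{MOS09,MOST07,OSS15} and lift $\rho$ to a self-duality.

A \emph{state} is the graph $\x=\{(i,\sigma(i))\}\subset\T$ of a permutation $\sigma$ of $\Z/n$. A \emph{rectangle from $\x$ to $\y$} is an embedded rectangle $r\subset\T$ with sides on the grid circles, whose southwest and northeast corners form $\x\setminus\y$ and whose other two corners form $\y\setminus\x$. It is \emph{empty} if $\x\cap\Int r=\emptyset$. Any two states are connected by a sequence of rectangles.

The Maslov function $M_\OO$ satisfies
\begin{equation}\label{e:maslov}
M_\OO(\x)-M_\OO(\y)=1-2\,\#(r\cap\OO)+2\,\#(\x\cap\Int r)
\end{equation}
for every rectangle $r$ from $\x$ to $\y$. It takes the value $0$ on the state formed by the northwest corners of the squares marked by $\OO$, and the value $1-n$ on the state formed by their southwest corners. The function $M_\XX$ is defined in the same way. The Maslov and Alexander gradings are
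\[
M=M_\OO,\qquad A=\tfrac12(M_\OO-M_\XX)-\tfrac{n-1}2,
\]
so that
\begin{equation}\label{e:alexander}
A(\x)-A(\y)=\#(r\cap\XX)-\#(r\cap\OO).
\end{equation}

The glide reflection preserves left and right, and exchanges top and bottom. Thus, if $r$ goes from $\x$ to $\y$, then $\rho r$ goes from $\rho\y$ to $\rho\x$.

\begin{lem}\label{l:gradings}
Every state satisfies $A(\rho\x)=A(\x)$ and $M(\x)+M(\rho\x)=2A(\x)$.
\end{lem}

\begin{proof}
Applying~\eqref{e:maslov} to $r$, and its analogue for $\XX$ to $\rho r$, gives
\[
M_\XX(\rho\y)-M_\XX(\rho\x)=M_\OO(\x)-M_\OO(\y).
\]
Hence $M_\OO(\x)+M_\XX(\rho\x)$ is constant. The constant is $1-n$, because $\rho$ carries the northwest corners of the $\OO$-squares to the southwest corners of the $\XX$-squares. Substituting $M_\XX=M-2A-(n-1)$ gives $M(\x)+M(\rho\x)=2A(\rho\x)$. The left-hand side is unchanged when $\x$ is replaced by $\rho\x$, and both statements follow.
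\end{proof}

\medskip
\noindent\textbf{Signs.}
We follow~\cite{Ga08}; see also~\cite[Chapter~15]{OSS15}. Consider the real Clifford algebra with anticommuting generators $e_i$, $i\in\Z/n$, satisfying $e_i^2=-1$. For $a\neq b$ put $v_{a,b}=(e_a-e_b)/\sqrt2$, so that $v_{a,b}^2=-1$ and $v_{b,a}=-v_{a,b}$. These elements generate a group $\Gamma$, and $v_{a,b}\mapsto(a\ b)$ defines a homomorphism from $\Gamma$ onto the permutation group of $\Z/n$, with kernel $\{\pm1\}$. If $\gamma\in\Gamma$ lifts $\sigma$, we set $\sgn\gamma=\sgn\sigma$. We then have
\begin{equation}\label{e:conjugation}
\gamma\,v_{a,b}\,\gamma^{-1}=(\sgn\gamma)\,v_{\sigma(a),\sigma(b)}.
\end{equation}

Let $C$ be the abelian group generated by symbols $[\gamma]$, $\gamma\in\Gamma$, with relations $[-\gamma]=-[\gamma]$. It is free, with one basis element, defined up to sign, for each state. It is bigraded by $(M,A)$. Let $(\cdot\,,\cdot)$ be the inner product for which this basis is orthonormal, and let $F^T$ denote the transpose of an endomorphism $F$.

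If a rectangle $r$ has its left side on $\beta_a$ and its right side on $\beta_b$, put $v_r=v_{a,b}$. For a set $P$ of markings define
\[
\partial_P[\gamma]=\sum_r\,[\gamma v_r],
\]
where $r$ runs over the empty rectangles which start at the state of $\gamma$ and contain exactly the markings in $P$. We write $\partial=\partial_\emptyset$. Introduce a commuting variable $W_p$ for each marking $p$, and let $W_P=\prod_{p\in P}W_p$. The standard computation of the square of the grid differential gives
\begin{equation}\label{e:curvature}
\Bigl(\sum_PW_P\,\partial_P\Bigr)^2=\sum_{\text{rows}}W_OW_X-\sum_{\text{columns}}W_OW_X,
\end{equation}
where $O$ and $X$ denote the two markings of the row or column.

Let us recall why the signs work out. A composite of two empty rectangles either is a row or a column, or has exactly one other decomposition~\cite[Chapter~4]{OSS15}. Starting from a given state, each row occurs once and contributes $v_{a,b}v_{b,a}=1$, and each column occurs once and contributes $v_{a,b}^2=-1$. If four vertical circles are involved, the two decompositions cancel because $v_{a,b}$ and $v_{c,d}$ anticommute. The remaining composites are L-shaped. Put $v=v_{a,b}$ and $w=v_{b,c}$, so that $v+w=v_{a,c}$ and $vw+wv=1$. The two decompositions then cancel by the identities
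\[
(v+w)v=w(v+w)=-vw,\qquad v(v+w)=(v+w)w=-wv.
\]

Thus $(C,\partial)$ is the fully blocked grid complex with integer coefficients. By~\cite{MOS09,MOST07,Sa11},
\begin{equation}\label{e:gridhomology}
H_*(C,\partial)\cong\HFK(K)\otimes V^{\otimes(n-1)},
\end{equation}
where $V$ is free abelian on two generators, of bidegrees $(0,0)$ and $(-1,-1)$. We shall use only the resulting equality of ranks.

\medskip
\noindent\textbf{The duality.}
Define permutations of $\Z/n$ by $\lambda(j)=1-j$ and $\mu(i)=i+m$. Each is a product of $m$ disjoint transpositions, and $\rho$ acts on states by $\sigma\mapsto\lambda\sigma\mu$. Choose lifts $\tilde\lambda,\tilde\mu\in\Gamma$ and set
\[
\st[\gamma]=(\sgn\gamma)^{m+1}\,[\tilde\lambda\gamma\tilde\mu],\qquad B(\xi,\eta)=(\st\xi,\eta).
\]

\begin{prop}\label{p:duality}
We have $\st^2=\mathrm{id}$ and $\st\,\partial_P=\partial_{\rho P}^T\,\st$ for every set $P$ of markings. Consequently $B$ is a unimodular symmetric bilinear form on $C$, and
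\begin{equation}\label{e:adjoint}
B(\partial_P\xi,\eta)=B(\xi,\partial_{\rho P}\eta).
\end{equation}
\end{prop}

\begin{proof}
Up to sign, each of $\tilde\lambda$ and $\tilde\mu$ is a product of $m$ anticommuting elements of square $-1$. Hence $\tilde\lambda^2=\tilde\mu^2\in\{\pm1\}$. Also $\sgn(\tilde\lambda\gamma\tilde\mu)=\sgn\gamma$, so $\st^2=\mathrm{id}$. The matrix of $\st$ is a signed permutation matrix equal to its own inverse, and is therefore symmetric and unimodular.

By~\eqref{e:conjugation} we have $v_r\tilde\mu=(-1)^m\tilde\mu\,v_{\rho r}$. Since $\sgn(\gamma v_r)=-\sgn\gamma$ and $-v_{\rho r}=v_{\rho r}^{-1}$, it follows that
\[
\st\,\partial_P[\gamma]=(-\sgn\gamma)^{m+1}(-1)^m\sum_r[\tilde\lambda\gamma\tilde\mu\,v_{\rho r}]
=(\sgn\gamma)^{m+1}\sum_r[\tilde\lambda\gamma\tilde\mu\,v_{\rho r}^{-1}].
\]
Here $\rho r$ runs over the empty rectangles which \emph{end} at the state of $\tilde\lambda\gamma\tilde\mu$ and contain exactly the markings in $\rho P$. So the last expression is $\partial_{\rho P}^T\st[\gamma]$. Equation~\eqref{e:adjoint} follows by taking inner products.
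\end{proof}

We call a state $\x$ \emph{symmetric} if $\rho\x=\x$. If $\gamma$ lifts such a state, then $\st[\gamma]=\varepsilon(\x)[\gamma]$ for a sign $\varepsilon(\x)$ which does not depend on the lift. A symmetric state is determined by its points on $\alpha_1,\dots,\alpha_m$. These have the form
\begin{equation}\label{e:signedperm}
\bigl(\pi(j)+c_jm,\ j\bigr),\qquad j=1,\dots,m,
\end{equation}
where $\pi$ is a permutation of $\{1,\dots,m\}$ and $c_j\in\{0,1\}$. Every choice of $\pi$ and $(c_j)$ occurs exactly once.

\begin{lem}\label{l:sign}
The product $\varepsilon(\x)\sgn\pi$ is the same for all symmetric states $\x$.
\end{lem}

\begin{proof}
Let $\x$ be a symmetric state with permutation $\sigma$, and let $h$ be a permutation commuting with $\mu$. Then $\sigma h$ defines another symmetric state $\x'$. A lift $\tilde h$ of $h$ satisfies $\tilde h\tilde\mu=\theta\,\tilde\mu\tilde h$ for some sign $\theta$, and the definition of $\st$ gives
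\[
\varepsilon(\x')=(\sgn h)^{m+1}\,\theta\,\varepsilon(\x).
\]

If $h=(a\ \ a+m)$, take $\tilde h=v_{a,a+m}$. By~\eqref{e:conjugation}, conjugation by $\tilde\mu$ sends it to $(-1)^mv_{a+m,a}$. So $\theta=(-1)^{m+1}$ and $\varepsilon(\x')=\varepsilon(\x)$. This move changes one of the $c_j$ and preserves $\pi$.

If $h=(a\ \ b)(a+m\ \ b+m)$ with $1\leq a<b\leq m$, take $\tilde h=v_{a,b}\,v_{a+m,b+m}$. Conjugation by $\tilde\mu$ exchanges the two anticommuting factors. So $\theta=-1$ and $\varepsilon(\x')=-\varepsilon(\x)$. This move multiplies $\pi$ by a transposition.

The two kinds of move connect all symmetric states, which proves the lemma.
\end{proof}

If a lattice or real vector space $L$ with a symmetric form is the orthogonal sum of its Alexander gradings $L(s)$, we define its \emph{graded signature} by
\[
\Sig_L(\tau)=\sum_s\sign\bigl(L(s)\bigr)\,\tau^s.
\]
By Lemma~\ref{l:gradings} this applies to $(C,B)$. A pair of distinct states exchanged by $\rho$ spans a hyperbolic plane, which is an orthogonal summand of $C$. Therefore
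\begin{equation}\label{e:statesum}
\Sig_C(\tau)=\sum_{\rho\x=\x}\varepsilon(\x)\,\tau^{A(\x)}.
\end{equation}

\section{The Bilinear Form on Knot Floer Homology}\label{s:homology}

In this section we pass to homology and remove the factor $V^{\otimes(n-1)}$ of~\eqref{e:gridhomology}. Set $\wt H=H_*(C,\partial)/\Tors$.

\begin{lem}\label{l:homology}
The form $B$ induces a unimodular symmetric form on $\wt H$, and $\Sig_{\wt H}=\Sig_C$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:duality}, $B$ identifies $(C,\partial)$ with its dual complex. The evaluation pairing between homology and cohomology is perfect modulo torsion, which gives the first statement.

For the second, work in a fixed Alexander grading of $C\otimes\R$. The differential is self-adjoint for $B$, so $\im\partial$ is isotropic and $(\im\partial)^\perp=\ker\partial$. Passing from a nondegenerate real form to $N^\perp/N$, for an isotropic subspace $N$, removes a sum of hyperbolic planes and so preserves the signature.
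\end{proof}

Comparing the coefficients of $W_p$ in~\eqref{e:curvature} shows that $\partial_{\{p\}}$ anticommutes with $\partial$. It therefore induces an endomorphism $D_p$ of $\wt H$. Comparing the coefficients of $W_p^2$ and of $W_pW_q$, for $p\neq q$, gives
\begin{equation}\label{e:clifford}
D_p^2=0,\qquad
D_pD_q+D_qD_p=
\begin{cases}
\phantom{-}1&\text{if $p$ and $q$ lie in the same row,}\\
-1&\text{if $p$ and $q$ lie in the same column,}\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}
Here we have used that $\partial\,\partial_{\{p,q\}}+\partial_{\{p,q\}}\partial$ vanishes on homology. By~\eqref{e:adjoint}, the $B$-adjoint of $D_p$ is $D_p^*=D_{\rho p}$.

Starting in one of the two invariant rows, list the markings in the order in which $K$ meets them:
\[
O_0,\ X_0,\ O_1,\ X_1,\ \dots,\ O_{n-1},\ X_{n-1}.
\]
Thus $O_i$ and $X_i$ share a row, while $X_i$ and $O_{i+1}$ share a column. The involution reverses this cyclic order and exchanges $O_0$ with $X_0$, so $\rho(X_i)=O_{n-i}$. For $1\leq i\leq n-1$ put
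\[
\Phi_i=D_{O_i},\qquad\Psi_i=D_{X_i}.
\]
By~\eqref{e:maslov} and~\eqref{e:alexander}, these operators have bidegrees $(1,1)$ and $(-1,-1)$ respectively. By~\eqref{e:clifford}, the $\Phi_i$ anticommute and square to zero, and so do the $\Psi_i$. Moreover
\begin{equation}\label{e:phipsi}
\Phi_i\Psi_j+\Psi_j\Phi_i=\delta_{i,j}-\delta_{i,j+1},\qquad\Psi_i^*=\Phi_{n-i}.
\end{equation}

\begin{defn}\label{d:H}
The lattice $H$ is the bigraded subgroup $\bigcap_{i=1}^{n-1}\ker\Phi_i$ of $\wt H$.
\end{defn}

Let $F$ be the free abelian group on the symbols $\Psi_1,\dots,\Psi_{n-1}$, placed in bidegree $(-1,-1)$. We give it the symmetric form
\[
g_{ij}=\Psi_i^*\Psi_j+\Psi_j\Psi_i^*=\delta_{i+j,\,n}-\delta_{i+j,\,n-1}.
\]
The exterior algebra $\bigwedge F$ carries the induced form, given by the minors of $(g_{ij})$.

\begin{prop}\label{p:splitting}
The action of the $\Psi_i$ defines a bigraded isometry
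\[
\textstyle\bigwedge F\otimes(H,B|_H)\ \cong\ (\wt H,B).
\]
Consequently $B|_H$ is unimodular, $H_d(s)\cong\HFK_d(K,s)/\Tors$ for all $d$ and $s$, and
\begin{equation}\label{e:factor}
\Sig_C(\tau)=(1+\tau^{-1})^m(1-\tau^{-1})^{m-1}\,\Sig_{(H,B)}(\tau).
\end{equation}
\end{prop}

\begin{proof}
Put $\Phi_i'=\Phi_1+\dots+\Phi_i$. These operators anticommute, square to zero, and have common kernel $H$. By~\eqref{e:phipsi} they satisfy $\Phi'_i\Psi_j+\Psi_j\Phi'_i=\delta_{i,j}$. Hence the operators $N_i=\Psi_i\Phi_i'$ are commuting idempotents, and $\ker N_i=\ker\Phi'_i$ because $\Phi_i'N_i=\Phi_i'$.

For $I\subseteq\{1,\dots,n-1\}$, let $\wt H_I$ be the subgroup on which $N_i=1$ for $i\in I$ and $N_i=0$ for $i\notin I$. Then $\wt H=\bigoplus_I\wt H_I$ and $\wt H_\emptyset=H$. For $i\notin I$, the maps $\Psi_i$ and $\Phi'_i$ are inverse isomorphisms between $\wt H_I$ and $\wt H_{I\cup\{i\}}$. Writing $\Psi_I$ for the product of the $\Psi_i$, $i\in I$, in increasing order, we conclude that $\Psi_I$ maps $H$ isomorphically onto $\wt H_I$. This gives the isomorphism of bigraded groups.

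Let $\xi,\eta\in H$. Then $B(\Psi_I\xi,\Psi_J\eta)=B(\xi,\Psi_I^*\Psi_J\eta)$. Move the factors $\Psi_i^*$ to the right one at a time, using $\Psi_i^*\Psi_j=g_{ij}-\Psi_j\Psi_i^*$ and $\Psi_i^*\eta=\Phi_{n-i}\eta=0$. The result is zero if $|I|>|J|$, and hence, by symmetry, also if $|I|<|J|$. If $|I|=|J|$, each step is a Laplace expansion, and
\[
B(\Psi_I\xi,\Psi_J\eta)=\det(g_{ij})_{i\in I,\,j\in J}\ B(\xi,\eta).
\]
So the isomorphism is an isometry. In particular $H$ is an orthogonal summand of the unimodular lattice $\wt H$, and is unimodular.

The groups $\bigwedge F$ and $V^{\otimes(n-1)}$ have the same two-variable Poincar\'e polynomial. Cancelling it in~\eqref{e:gridhomology} shows that $H_d(s)$ and $\HFK_d(K,s)$ have the same rank.

It remains to compute the signature of $F$. The entry $g_{ij}$ vanishes for $i+j>n$ and equals $1$ for $i+j=n$, so $g$ is nondegenerate, of rank $2m-1$. The span of $\Psi_{m+1},\dots,\Psi_{n-1}$ is isotropic of rank $m-1$. Its orthogonal complement is obtained by adding $\Psi_m$, and $g_{mm}=1$. Therefore $F\otimes\R$ has an orthogonal basis with $m$ positive and $m-1$ negative vectors. The graded signature of $\bigwedge F$ is thus $(1+\tau^{-1})^m(1-\tau^{-1})^{m-1}$, and~\eqref{e:factor} follows from Lemma~\ref{l:homology}.
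\end{proof}

\section{The Sum over Symmetric States}\label{s:statesum}

In this section we identify the sum~\eqref{e:statesum} topologically and prove the results of the introduction.

\begin{prop}\label{p:determinant}
We have
\[
\sum_{\rho\x=\x}\varepsilon(\x)\,\tau^{-A(\x)}\ \doteq\ (1+\tau)^m(1-\tau)^{m-1}\,\Delta_{(K,\rho)}(\tau).
\]
\end{prop}

\begin{proof}
Let $E_\alpha=E\cap U_\alpha$, $E_\beta=E\cap U_\beta$ and $R=\partial E\cap U_\beta$, and use tildes for preimages in $\wt E$. We compute the order of the $\Lambda$-module $H_1(\wt E,\wt R)$ in two ways.

The surface $R$ consists of $2m$ annuli, one for each column, and $\rho$ permutes them freely. The core of each annulus is a meridian of $K$, so its preimage in $\wt E$ is a single contractible strip. The exact sequence of the pair therefore reads
\[
0\longrightarrow H_1(\wt E)\longrightarrow H_1(\wt E,\wt R)\longrightarrow\bigl(\Lambda/(\tau^2-1)\bigr)^m\longrightarrow\Lambda/(\tau-1)\longrightarrow0.
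\]
Orders of finitely generated torsion $\Lambda$-modules are multiplicative in short exact sequences~\cite{Le67}. Hence the order of $H_1(\wt E,\wt R)$ is $\Delta_{(K,\rho)}(\tau)\,(\tau^2-1)^m/(\tau-1)$, which is the right-hand side of the statement up to sign.

For the second computation we use the meridian discs bounded by the grid circles. Orient each $\alpha_j$, and co-orient each $\beta_i$, by $\partial_x$. Both choices are preserved by $\rho$.

Cutting $E_\beta$ along the discs bounded by the $\beta_i$ leaves $n$ pieces. Each is the exterior of an unknotted arc in a ball, hence a collar on a component of $R$. So $H_*(\wt E_\beta,\wt R)$ is free abelian and concentrated in degree $1$, with one generator dual to each lifted disc. Similarly, $E$ is obtained from $E_\beta$ by attaching $2$-handles along the $\alpha_j$ and then $n$ collars. So $H_*(\wt E,\wt E_\beta)$ is free abelian and concentrated in degree $2$, with one generator for each lift of a circle $\alpha_j$. It follows that $H_1(\wt E,\wt R)$ is the cokernel of the boundary map between these two groups. This map counts the intersections of the lifted $\alpha$-circles with the lifted $\beta$-circles, and all these intersections are positive.

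Choose lifts $\tilde\alpha_j$ and $\tilde\beta_i$ for $1\leq i,j\leq m$, and lift the remaining circles by setting
\[
\tilde\alpha_{1-j}=\tau\tilde\alpha_j,\qquad\tilde\beta_{i+m}=\tau\tilde\beta_i.
\]
For all $i,j\in\Z/n$, let $\ell(i,j)$ be the integer such that $\tilde\alpha_j$ meets $t^{\ell(i,j)}\tilde\beta_i$. In the $\Lambda$-bases given by the lifts with $1\leq i,j\leq m$, the boundary map is the $m\times m$ matrix
\[
Q_{ij}=\tau^{2\ell(i,j)}+\tau^{2\ell(i+m,j)+1}.
\]
The order of $H_1(\wt E,\wt R)$ is thus $\det Q$.

Applying $\tau$ to the intersection points, and using $\tau\tilde\beta_{i+m}=t\tilde\beta_i$, we find that for $1\leq i,j\leq m$
\[
\ell(i+m,1-j)=\ell(i,j),\qquad\ell(i,1-j)=\ell(i+m,j)+1.
\]
So the two exponents in $Q_{ij}$ are the values of $\ell(p)+\ell(\rho p)$ at $p=(i,j)$ and at $p=(i+m,j)$. For a state $\x$ put $\ell(\x)=\sum_{p\in\x}\ell(p)$. Expanding the determinant, and using the parametrization~\eqref{e:signedperm} and Lemma~\ref{l:sign}, we obtain
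\[
\det Q=\pm\sum_{\rho\x=\x}\varepsilon(\x)\,\tau^{\ell(\x)}.
\]

It remains to show that $\ell(\x)+A(\x)$ is independent of $\x$. Let $r$ be a rectangle from $\x$ to $\y$, with southwest corner $(a,c)$ and northeast corner $(b,d)$. Lift its oriented boundary to $\wt E$, starting at the southwest corner on $\tilde\alpha_c$. The lift runs successively along
\[
\tilde\alpha_c,\qquad t^{\ell(b,c)}\tilde\beta_b,\qquad t^{\ell(b,c)-\ell(b,d)}\tilde\alpha_d,\qquad t^{\ell(b,c)-\ell(b,d)+\ell(a,d)}\tilde\beta_a.
\]
Its initial point lies on $t^{\ell(a,c)}\tilde\beta_a$, so the linking number of $\partial r$ with $K$ is $\ell(\y)-\ell(\x)$. This linking number is also the intersection number $\#(r\cap\XX)-\#(r\cap\OO)$ of $r$ with $K$, which equals $A(\x)-A(\y)$ by~\eqref{e:alexander}. Hence $\ell(\x)+A(\x)=\ell(\y)+A(\y)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
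Let $H$ be the lattice of Definition~\ref{d:H}. Write $S(\tau)=\Sig_{(H,B)}(\tau)$ and $f(\tau)=\nabla_{(K,\rho)}(\tau-\tau^{-1})$. Equations~\eqref{e:statesum} and~\eqref{e:factor} and Proposition~\ref{p:determinant} give
\[
S(\tau^{-1})=\kappa\,\tau^kf(\tau)
\]
for some $\kappa\in\{\pm1\}$ and $k\in\Z$.

The signature of a nondegenerate form is congruent to its rank modulo $2$, and the graded Euler characteristic of $\HFK(K)$ is $\Delta_K$~\cite{OS04}. So Proposition~\ref{p:splitting} gives $S(\tau)\equiv\Delta_K(\tau)\pmod2$. Modulo $2$, both $\Delta_K(\tau)$ and $f(\tau)$ are nonzero and invariant under $\tau\mapsto\tau^{-1}$. This forces $k=0$.

Since $f(1)=1$, the sign $\kappa=S(1)$ is the total signature of $(H,B)$. Define
\begin{equation}\label{e:defb}
b(\xi,\eta)=\kappa\,B\bigl((-1)^A\xi,\eta\bigr),
\end{equation}
where $(-1)^A$ acts as $(-1)^s$ in Alexander grading $s$. A different choice of the lifts $\tilde\lambda$ and $\tilde\mu$ multiplies $B$ and $\kappa$ by the same sign, so $b$ does not depend on it. The form $b$ is symmetric and unimodular on $H$ by Proposition~\ref{p:splitting}, and it satisfies~(a) by Lemma~\ref{l:gradings}. Its graded signature is
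\[
\kappa\,S(-\tau)=f(-\tau^{-1})=f(\tau),
\]
which proves~(b).

By~(a), $H(s)\otimes\R$ is the orthogonal sum of $H_s(s)\otimes\R$ and of the spaces $\bigl(H_d(s)\oplus H_{2s-d}(s)\bigr)\otimes\R$ with $d>s$. In each of the latter the two summands are isotropic and dually paired. Such a space has signature zero and is determined by its rank. Hence
\begin{equation}\label{e:diagonal}
\sum_s\sign\bigl(b|_{H_s(s)}\bigr)\,\tau^s=f(\tau).
\end{equation}
By Sylvester's law of inertia, the bigraded isometry class of $(H\otimes\R,b)$ is determined by $f$ and the ranks of the groups $\HFK_d(K,s)$. These are invariants of $(K,\rho)$.
\end{proof}

We can now define the complex of Theorem~\ref{t:categorification}. The operator $J=\kappa(-1)^A\st$ is an orthogonal involution of $C\otimes\R$ which preserves the Alexander grading. Let $C_0$ and $C_1$ be its eigenspaces for the eigenvalues $+1$ and $-1$. By Proposition~\ref{p:duality} we have $J\partial=\partial^TJ$, and hence $J\partial^T=\partial J$. So $\partial-\partial^T$ anticommutes with $J$, and we obtain a two-term complex
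\begin{equation}\label{e:sigcomplex}
0\longrightarrow C_0\xrightarrow{\ \partial-\partial^T\ }C_1\longrightarrow0,
\end{equation}
in which $C_i$ has parity $i$. Its differential counts the empty rectangles without markings which leave a state, minus those which enter it.

\begin{proof}[Proof of Theorem~\ref{t:categorification}]
The first three assertions follow directly from Theorem~\ref{t:main}. We compute the homology of~\eqref{e:sigcomplex}.

The images of $\partial$ and $\partial^T$ are orthogonal for the inner product, so the kernel of $\partial-\partial^T$ on $C\otimes\R$ is $\mathcal H=\ker\partial\cap\ker\partial^T$. This space is $J$-invariant and maps isomorphically onto $\wt H\otimes\R$. Since $\partial-\partial^T$ is skew-symmetric, its image is the orthogonal complement of $\mathcal H$. The homology of~\eqref{e:sigcomplex} in parity $i$ is therefore isomorphic to $\mathcal H\cap C_i$.

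Formula~\eqref{e:defb} defines a form on all of $\wt H$, and on $\mathcal H$ it is $(J\xi,\eta)$. It is positive definite on $\mathcal H\cap C_0$ and negative definite on $\mathcal H\cap C_1$, and these subspaces are orthogonal. By Proposition~\ref{p:splitting}, it is also the tensor product of $(H,b)$ with the exterior algebra of $(F,-g)$. The space $(F\otimes\R,-g)$ has an orthogonal basis with $m-1$ positive and $m$ negative vectors. Comparing the positive and negative parts in each Alexander grading gives
\[
\mathcal H\cong\HFKr(K)\otimes V_0^{\otimes(m-1)}\otimes V_1^{\otimes m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ranks}]
By~\eqref{e:diagonal}, the coefficient $f_s$ is the signature of a form on $\HFK_s(K,s)/\Tors$. This proves the first inequality. Setting $z=\tau-\tau^{-1}$ in~\eqref{e:HK} gives
\[
\Delta_K(\tau^2)=f(\tau)\,f(\tau^{-1}).
\]
For $|\tau|=1$ it follows that $\sqrt{|\Delta_K(\tau^2)|}=|f(\tau)|\leq\sum_s|f_s|$. This proves the second statement, since $\det K=|\Delta_K(-1)|$. Finally, if $\nabla_{(K,\rho)}$ has degree $k$, then $f_{-k}=\pm f_k$, and the leading term of $\Delta_K(t)$ is $\pm f_k^2\,t^k$. The last statement is therefore the first inequality for $s=k$.
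\end{proof}

\appendix

\section{The Figure-Eight Knot}\label{a:example}

Number the rows and columns of a grid of size $6$ from $0$ to $5$, so that the square in column $c$ and row $r$ is $[c,c+1]\times[r,r+1]$. Then $\rho$ sends the square $(c,r)$ to the square $(c+3,-r)$. The following markings define a symmetric grid diagram of the figure-eight knot.
\[
\begin{array}{c|cccccc}
\text{column}&0&1&2&3&4&5\\\hline
\text{row of }X&0&3&2&4&5&1\\
\text{row of }O&2&1&5&0&3&4
\end{array}
\]

For $0\leq i,j\leq5$, let $a(i,j)$ be the number of $X$'s minus the number of $O$'s in $[0,i]\times[0,j]$. By~\eqref{e:alexander}, the sum $\sum_{p\in\x}a(p)$ differs from $A(\x)$ by a constant. By Lemma~\ref{l:sign}, the sum~\eqref{e:statesum} is then, up to a unit, the determinant of the matrix with entries
\[
\tau^{a(i,j)+a(i+3,1-j)}+\tau^{a(i,1-j)+a(i+3,j)},\qquad i=0,1,2,\quad j=1,2,3,
\]
where the indices are read modulo $6$. Explicitly,
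\[
\det\begin{pmatrix}
1+\tau&1+\tau&1+\tau\\
1+\tau&\tau^2+\tau^{-1}&1+\tau^{-1}\\
1+\tau&1+\tau^{-1}&\tau^{-1}+\tau^{-2}
\end{pmatrix}
=-(1+\tau)^3(1-\tau^{-1})^2\,(1+\tau-\tau^{-1}).
\]
Removing the factor of~\eqref{e:factor} leaves $S(\tau)=\pm(1+\tau-\tau^{-1})$, so $\nabla_{(K,\rho)}(z)=1-z$. This agrees with~\eqref{e:HK}, since $\nabla_K(z)=1-z^2$.

The knot Floer homology of $K$ has ranks $1,3,1$ in Alexander gradings $1,0,-1$. The signatures of $b$ in these gradings are $-1,1,1$, and the dimensions of the equivariant groups are as follows.
\[
\begin{array}{c|ccc}
s&1&0&-1\\\hline
\dim\HFKr_0(K,s)&0&2&1\\
\dim\HFKr_1(K,s)&1&1&0
\end{array}
\]

\end{document}
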